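# RANDOM FORESTS AND THE FAILURE OF BAYES-RISK CONSISTENCY FOR UNIFORM FEATURES

Claude

*Autonomous unpublished manuscript*

Breiman's random forest for classification grows trees to purity on bootstrap samples, chooses Gini splits among $\lfloor 1+\log_2 d\rfloor$ randomly drawn features, and lets the trees vote. We show that this rule is not Bayes-risk consistent even when the features are uniform on the unit cube and independent of the class. For every large $d$ there is a multiclass problem of this kind in which one class is half again as probable as any other and yet, as the sample grows with $d$ fixed, loses the vote at nearly every test point. Subsampling does not help: the probability of a correct answer can then be an arbitrarily small fraction of that of the Bayes rule. The cause is bias. The last splits remove the less frequent classes first, and the observations removed last receive the least volume.

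*AMS subject classifications.* 62H30, 62G20, 60C05.

*Key words and phrases.* Binary tree-structured partitions, random forests, Gini index, Bayes-risk consistency.

**1. Introduction.** Classification trees [5] are now widely used in the form of Breiman's random forests [4]; see [3] for a survey. The classical theory of consistency [7, 8, 10] places conditions on the partitions and says little about the algorithm that produces them. Olshen [12] showed that fine, well-filled partitions need not give almost surely convergent rules. His partitions were built for that purpose, and his classification rules are still Bayes-risk consistent. Forests of fully grown trees lie outside the classical theory, because their leaves do not fill up. It has been argued that voting repairs this defect [18].

We show that the vote can fail to be Bayes-risk consistent in the most regular setting possible, with a constant density and constant class probabilities. The algorithm is not simplified. This section gives definitions and results. Section 2 discusses earlier work and introduces an auxiliary tree whose features are redrawn at every node. Section 3 analyzes the example for that tree. Sections 4 and 5 show that the auxiliary tree governs the last splits of the actual one, however large the sample.

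Let $(\mathbf X,Y),(\mathbf X_1,Y_1),\dots,(\mathbf X_N,Y_N)$ be i.i.d., with $\mathbf X\in[0,1]^d$ and $Y$ in a finite set of classes. To grow a tree, first resample the $N$ learning cases. The *bootstrap* makes $N$ draws with replacement. *Subsampling* makes $n_N\le N$ draws without replacement. A case drawn $w\ge1$ times is a *point* of *weight* $w$. If its class is $c$, its *type* is $(c,w)$.

A node $t$ is a set of points. Write $W(S)$ for the total weight of $S\subset t$, $W_c(S)$ for its weight in class $c$, and $\pi_c=W_c(t)/W(t)$. Let $e_c$ be the $c$th unit vector. Splitting $S$ from $t$ decreases the weighted Gini impurity by the *gain*

$$
G(S)=\|D(S)\|^2\Big(\frac1{W(S)}+\frac1{W(t\setminus S)}\Big),\qquad D(S)=\sum_{z\in S}w_z(e_{c_z}-\pi).\tag{1.1}
$$

At each node, $m$ distinct coordinates are drawn at random. Among all splits on these coordinates, one of largest gain is chosen, with ties broken at random. The threshold lies halfway between adjacent points. Splitting continues until every node has one point; stopping at pure nodes would give the same votes. At $\mathbf x$, the tree votes for the class of the leaf that $\mathbf x$ reaches.

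Let $V_c(\mathbf x)$ be the probability of a vote for $c$, given the learning sample. The *forest rule* $d_N(\mathbf x)$ is any class that maximizes $V_c(\mathbf x)$. It is *Bayes-risk consistent* if $P(d_N(\mathbf X)\ne Y)$ tends to the Bayes risk.

Here is the example. Fix $a>1$, and put
$$
K=\lceil m^{2/3}\rceil,\qquad \theta=K^{-1/5},\qquad \kappa=(1-\theta)/(K+a).
$$
Let $\mathbf X$ be uniform on $[0,1]^d$ and independent of $Y$, and let

$$
p_c=P(Y=c)=\begin{cases}a\kappa&\text{for class }1,\\ \kappa&\text{for each of $K$ common classes},\\ \theta/K^2&\text{for each of $K^2$ rare classes.}\end{cases}\tag{1.2}
$$

The Bayes rule always answers 1 and is correct with probability $p_1$.

THEOREM 1.1. *There is an $m_0$ with the following property. Let $m_0\le m\le 1+\log_2d$ and $a=3/2$. For the bootstrap forest and the distribution* (1.2),

$$
\limsup_{N\to\infty}P(d_N(\mathbf X)=1)\le\frac1K,\qquad 
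\limsup_{N\to\infty}P(d_N(\mathbf X)=Y)\le\Big(\frac1a+\frac1K\Big)p_1.\tag{1.3}
$$

*In particular, with Breiman's choice $m=\lfloor1+\log_2d\rfloor$, the forest fails to be Bayes-risk consistent for uniform features in every sufficiently large dimension.*

THEOREM 1.2. *For every $a>1$ there is an $m_0(a)$ such that* (1.3) *holds for the subsampled forest whenever $m_0(a)\le m\le1+\log_2d$ and $n_N\to\infty$.*

COROLLARY 1.3. *In either theorem, replace $d_N$ by the plurality vote of $B_N$ independently randomized trees, where $B_N$ is arbitrary. The probability that this vote answers $1$ has upper limit at most $0.96$. The finite forest is therefore not Bayes-risk consistent.*

The constant $m_0$ is large and is not computed. The example uses many classes, and its excess risk is of order $1/K$. The results do not settle the two-class problem, or the choice $m\approx\sqrt d$ made by much current software.

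**2. Earlier work and reshuffled trees.** The closest earlier results are those of Biau, Devroye and Lugosi [2], who showed that forest classifiers are not universally consistent. One of their examples puts $\mathbf X$ on a line, where a fully grown tree behaves like a nearest neighbor rule. Another uses infinitely many stripes to divert greedy splits. Chetverikov, Shaikh and Wilhelm [6] prove inconsistency of deep bootstrap forests with one covariate, through a variance that does not vanish. They also show that response-dependent leaves can cause bias. Tang, Garreau and von Luxburg [15] give negative results for other tree constructions.

The nearest neighbor obstruction can be removed by subsampling [2] and, for median forests, by having several dimensions [1]. Subsampled forests with small leaves are consistent for regression under honesty [17], or under an additional hypothesis on the dependence between errors and partitions [14]. The failure proved here survives both remedies, and it is strong enough to change the winning class. Its starting point is the end-cut preference described in [5].

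DEFINITION. The *reshuffled tree* on a set of typed points is grown as in Section 1, except that the $m$ coordinates at each node are replaced by $m$ new, independent, uniform orderings of its points. A test case at a node of $s$ points moves to a child of $k$ points with probability $(k+\frac12)/(s+1)$.

This is the law of the midpoint rule on a new uniform coordinate. The test case is equally likely to lie in each of the $s+1$ gaps, and the gap that is cut is shared equally.

LEMMA 2.1. *Given a reshuffled tree on $s\ge2$ points, the test case reaches the point $z$ with probability at most*
$$
\frac3{2s}\,e^{-H(z)/4},\qquad H(z)=\sum_{t\ni z,\ |t|\ge2}\frac1{|t|}.
$$

PROOF. If $s=s_0>\dots>s_l=1$ are the node sizes on the way to $z$, the probability is
$$
\prod_{i<l}\frac{s_{i+1}+1/2}{s_i+1}=\frac{3/2}{s+1/2}\prod_{i<l}\Big(1-\frac1{2(s_i+1)}\Big).\qquad\square
$$

The idea of the example is as follows. Because $m\asymp K^{3/2}$, many of the orderings begin with two classmates, and usually none begins with three. The tree therefore removes pairs. Among pairs of equal weight, (1.1) prefers the least frequent class. Points of class 1 wait, $H(z)$ grows, and they lose volume. The rare classes serve only to control repeated cases in the bootstrap.

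The asymptotic law of the weight of a point is $f_w=1/((e-1)w!)$ for the bootstrap and $f_1=1$ for subsampling. Let $\mu=\sum wf_w$. In both cases $f_1>1/2$ and $\mu<2$. For the bootstrap, $f_1=0.5819\ldots$ and $\mu=1.5819\ldots$. In the setting of either theorem, we can therefore fix a small $\varepsilon>0$ with

$$
\begin{gathered}(1-\varepsilon)af_1>f_1+\varepsilon,\qquad 2(1-\varepsilon)af_1>\mu,\\ \tfrac32a\{1-(1-\varepsilon)^2f_1\}<0.945.\end{gathered}\tag{2.1}
$$

From now on $K$ is large. Constants $C$ may depend on $a$ and $\varepsilon$, but not on $K$, $d$ or the sample size. Put $\lambda=\log K$. The notation $\tilde O$ hides fixed powers of $\lambda$. A quantity is *negligible* if it is $O(K^{-r})$ for every $r$, and an event is negligible if its probability is.

Besides classical scalar inequalities, we use three concentration bounds.

(I) A function of independent variables that changes by at most $b_i$ with the $i$th variable deviates from its mean by more than $x$ with probability at most $2\exp(-2x^2/\sum b_i^2)$ [11]. Up to the constant in the exponent, the same martingale proof covers symmetric functions of a sample drawn without replacement.

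(II) Let $\xi_i$ be independent centered Euclidean vectors with $\|\xi_i\|\le b$, and let $\sigma^2=\sup_{\|u\|=1}\sum E\langle u,\xi_i\rangle^2$. With probability at least $1-e^{-x}$, we have $\|\sum\xi_i\|\le1.1E\|\sum\xi_i\|+C\sigma\sqrt x+Cbx$. This is a form of Talagrand's inequality [9].

(III) If $\xi_i$ are i.i.d. centered Euclidean vectors with $Ee^{\|\xi_i\|}\le C$, then $P(\|\sum_{i\le k}\xi_i\|>x)\le2\exp\{-\min(x^2/k,x)/C'\}$, with $C'$ free of the dimension [13].

**3. The example.** Call a set of points *typical* if it has at least $K^{100}$ members, its type frequencies are within $K^{-3}$ of $(p_cf_w)$ in $\ell^1$, and its average of $e^{100w}$ is at most $K^5$.

THEOREM 3.1. *The reshuffled tree on a typical set votes for class $1$ with probability at most $0.945/K$. It votes for a rare class with probability at most $2\theta$.*

The second assertion follows at once from Lemma 2.1. The rest of this section proves the first.

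Put $k_0=\lceil\lambda^{10}\rceil$. A split is *short* if its smaller side has at most $k_0$ points, and that side is then said to be *peeled*. Other splits are *long*. Follow a path $t_0,t_1,\dots$ from the root. At a short split, take the larger child. At a long split, choose a child with probability proportional to its size. Put $s_i=|t_i|$ and $H_i=\sum_{j<i}1/s_j$.

Let $R_i$ be the product of $s_{j+1}/s_j$ over the short steps $j<i$. Give each point of $t_i$ the *mass* $R_i/s_i$, and let $x_i(c,w)$ be the total mass of type $(c,w)$. A short step removes the mass of the peeled points and changes nothing else. A long step changes the vector $x_i$ by an amount of conditional mean zero. Let $\Delta_i$ be the sum of the $\ell^1$ norms of the changes at long steps before time $i$.

Set $H_*=4\log(1/\varepsilon)$ and $R_*=e^{-3H_*}$. Let $T$ be the first $i$ at which $H_i\ge H_*$ or one of the following fails:

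$$
s_i\ge K^{50},\qquad \Delta_i\le K^{-2},\qquad \frac1{s_i}\sum_{z\in t_i}e^{100w_z}\le K^6,\qquad R_i\ge R_*,\tag{3.1}
$$

$$
x_i(1,1)\ge(1-\varepsilon)p_1f_1.\tag{3.2}
$$

We shall show that, with probability $1-o(1)$ as $K\to\infty$, neither fails at $T$.

Consider a step $i<T$, conditionally on the past. Points of weight above $\lambda^2$ carry a negligible fraction of the count, the weight and the squared weight. Hence
$$
\sum_w w\,x_i(c,w)\le\mu p_c+\tilde O(K^{-2}),\qquad R_*\le\sum_{c,w}w\,x_i(c,w)\le\mu+o(1).
$$
Every class therefore has frequency $O(1/K)$, by count and by weight, and every rare class has frequency $\tilde O(K^{-2})$. Since $\|\pi\|^2\le\pi_1^2+\max_{c\ne1}\pi_c$, conditions (2.1) and (3.2) give

$$
2\pi_1-\|\pi\|^2\ge1/(CK).\tag{3.3}
$$

An *end* is an initial or final segment, of at most $k_0$ points, of one of the $m$ orderings. Outside a negligible event, all points in ends have weight at most $\lambda^2$. For every end $S$ we then have $W(S)=\tilde O(1)$ and

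$$
\begin{gathered}G(S)=G_0(S)-2\sum_cW_c(S)\pi_c+W(S)\|\pi\|^2+O(K^{-40}),\\ G_0(S)=\sum_cW_c(S)^2/W(S).\end{gathered}\tag{3.4}
$$

In particular, $G(S)=G_0(S)+\tilde O(1/K)$. If $\Gamma\ne S$ consists of all points of one class in $S$ and has weight $v$, then

$$
G_0(S\setminus\Gamma)-G_0(S)=\frac{v\,(G_0(S)-v)}{W(S)-v}.\tag{3.5}
$$

Call a collection of opening segments *available* if a uniform ordering begins with one of them with probability at least $K^{-7/5}$. Outside a negligible event, one of the $m$ orderings then does so.

Let $w_*$ be the largest $w$ such that at least a fraction $K^{-1/10}$ of the points have weight $w$ or more. Then $w_*\le\lambda$ and $\sum_{z\in t_i}w_z^2\le(w_*+o(1))W(t_i)$. A step is *standard* if it peels exactly two points, of the same class and with weights at most $w_*$. Let $q_i$ be the conditional probability that step $i$ is not standard.

LEMMA 3.2. *Outside a negligible event, the following hold.*

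(i) *The chosen split has gain at least $2w_*-\tilde O(1/K)$.*

(ii) *The size of its smaller side is not in $(k_0,K^{100}]$.*

(iii) *If the split is short and not standard, the peeled set either contains a point heavier than $w_*$ or has at least two more points than classes.*

PROOF. The rare classes have total frequency $O(\theta)$. Points of weight at least $w_*$ in the other $K+1$ classes thus have frequency at least $K^{-1/10}/2$. By Cauchy–Schwarz, pairs of such points from one class are available. This gives (i).

For (ii), fix $k\le s_i/2$ in the stated range. Form $S$ by including each point independently with probability $\alpha=k/s_i$. With probability at least $1/(C\sqrt k)$ it has $k$ points, and it is then a uniform $k$-subset. By (i) and a union bound, it suffices to show that $G(S)>1.5w_*$ is negligible.

Points heavier than $\lambda^2$ are absent from $S$ outside a negligible event and contribute negligibly to the means, so we discard them. Put $A=\alpha W(t_i)\ge\lambda^{10}$ and write
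$$
D(S)=\sum_z(I_S(z)-\alpha)w_z(e_{c_z}-\pi).
$$
Then $E\|D(S)\|^2\le(1+o(1))w_*(1-\alpha)A$. In (II) we have $b\le2\lambda^2$ and $\sigma^2\le C\lambda^2A/K$. Taking $x=\lambda^2$ gives $\|D(S)\|^2\le1.3w_*(1-\alpha)A$ outside a negligible event. Bernstein's inequality likewise gives $W(S)=(1+o(1))A$. Now (1.1) proves (ii).

For (iii), suppose neither alternative holds. Then one class in the peeled set has weight at most $2w_*$, and all others have weight at most $w_*$. Unless the set is a pair of classmates, $G_0(S)\le2w_*-1/W(S)$. This contradicts (i). $\square$

LEMMA 3.3. *We have $E\sum_{i<T}q_i/s_i=\tilde O(K^{-1/10})$. With probability $1-o(1)$,* (3.1) *holds at $T$.*

PROOF. Put $\psi(k)=1$ for $k\le K^{100}$ and $\psi(k)=k^{-1/4}$ otherwise. Let $Z$ be the sum of $k\psi(k)/s_i$ over the long steps $i<T$, where $k$ is the size of the smaller side. By Lemma 3.2(ii), terms with $k\le K^{100}$ contribute negligibly to $EZ$. The factor $k/s_i$ is the probability that the path enters the smaller side, and each such move at least halves the size. Summing a geometric series gives $EZ=O(K^{-25})$.

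For $k>K^{100}$, consider the $\ell^1$ distance between the type frequencies of $t_i$ and those of a uniform $k$-subset. By Cauchy–Schwarz and the moment bound in (3.1), its mean is at most $K^4/\sqrt k$. By (I), it exceeds $k^{-1/4}$ with probability at most $2e^{-\sqrt k/C}$. These probabilities, multiplied by $2mk$ and summed over $k$, are negligible. Given a long split, the expected $\ell^1$ change of $x_i$ is at most $2k/s_i$ times the corresponding distance. Hence $E\Delta_T=O(K^{-25})$.

The probability of entering the smaller side of a long split with $k\le K^{100}$ is at most $EZ$. If this never happens, then $s_T\ge K^{100}R_T(1-Z)$. Since $R_T\ge R_*/2$ always, the size condition holds with probability $1-o(1)$. The process $\sum_{c,w}e^{100w}x_i(c,w)$ is a supermartingale that starts at most at $K^5$. The moment condition therefore fails with probability $O(1/K)$.

Next we bound the expected sum of $1/s_i$ over nonstandard steps. Long steps contribute at most $EZ$. At each step, the probability that some end has at least two more points than classes is $\tilde O(m/K^2)=\tilde O(K^{-1/2})$.

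For the remaining steps in Lemma 3.2(iii), fix $w\le\lambda$. When $w_*$ first equals $w$, the mass of heavier points is below $K^{-1/10}$. It can increase by at most $K^{-2}$ before $T$. A step that peels such a point removes mass at least $R_*/s_i$. Thus the steps with $w_*=w$ contribute $O(K^{-1/10})$, and summing over $w$ proves the first assertion.

Finally,
$$
-\log R_T\le2.2H_T+1.1k_0\sum_{i<T\text{ nonstandard}}1/s_i,
$$
which is at most $3H_*$ with probability $1-o(1)$. $\square$

The next lemma says that the peeled set seldom contains points that lower its gain.

LEMMA 3.4. (i) *Let $B\subset t_i$ consist of points of one weight $w$. The expected number of its points that are peeled without a classmate, by a split of gain above $w+\frac12$, is at most $\tilde O(q_i)|B|/s_i$ plus a negligible amount.*

(ii) *The probability that the class 1 points of the peeled set $S$ form a pair $\Gamma\ne S$ with $G(S\setminus\Gamma)>G(S)$ is $\tilde O(K^{-2})$.*

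PROOF. Fix a set $\Gamma$ of one or two points. Consider an outcome of the $m$ orderings in which a split of largest gain peels an end $S\supsetneq\Gamma$ with $G(S\setminus\Gamma)>G(S)$. In the ordering concerned, move $\Gamma$ to the middle third. This can be done in at least $(s_i/4)^{|\Gamma|}$ ways.

In the new outcome, $S\setminus\Gamma$ beats every end at the other $2m-1$ extremities, since those are unchanged. The new outcome therefore identifies the extremity that was altered, and it arises from at most $k_0^{|\Gamma|}$ old outcomes. So any set of old outcomes has probability at most $(4k_0/s_i)^{|\Gamma|}$ times that of its image. Summing over the $O(s_i^2/K^2)$ pairs in class 1 gives (ii).

For (i), take $\Gamma=\{z\}$ and discard the negligible events above. By (3.5), deleting $z$ raises the gain by at least $K^{-1/2}$. By Lemma 3.2(i), the resulting end beats every standard pair. The image thus has probability at most $q_i$. Sum over $z\in B$. $\square$

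In the bootstrap, a heavy point of class 1 might take a classmate of weight 1 with it. The rare classes prevent this until the heavy points are gone.

LEMMA 3.5. *Fix $v\ge3$ with $f_v>0$. Let $\sigma_v$ be the first time at which rare points of weight $v$ have mass below $\theta f_v/2$. With probability $1-o(1)$, either $\sigma_v\ge T$ or $x_{\sigma_v}(1,v-1)\le2K^{-11/10}$.*

PROOF. The peeled mass of any fixed collection of types has increments at most $k_0/s_i\le K^{-49}$. By Doob's inequality, with probability $1-o(1)$ it stays within $K^{-20}$ of the sum of its conditional expected increments until time $T$. We use this twice.

Let $r_i$ be the conditional probability that the chosen gain is at most $v+\frac12$. The expected number of rare points of weight $v$ peeled at step $i$ is at most
$$
k_0r_i+\theta\,\tilde O(q_i+m/K^2).
$$
The $q_i$ term comes from Lemma 3.4(i), and the last term counts points that share an end with a classmate. By Lemma 3.3, with probability $1-o(1)$ the inequality $\sigma_v<T$ implies

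$$
\sum_{i<\sigma_v}r_i/s_i\ge\theta f_v/(3k_0).\tag{3.6}
$$

Suppose that $y=x_i(1,v-1)\ge K^{-11/10}$. Let $\mathcal L$ be the set of orderings all of whose splits have gain at most $v+\frac12$, so that $r_i=P(\mathcal L)^m$. Take an ordering in $\mathcal L$ and two points of type $(1,v-1)$ that are not among its last $k_0$. Move them to the front.

The opening pair has gain $2v-2-o(1)\ge v+1-o(1)$. The final ends are unchanged. A long split differs from a split of the old ordering by at most two points of bounded weight, so by (1.1) its gain is at most $v+\frac12+o(1)$. The best split of the new ordering therefore peels its first point.

Each new ordering comes from at most $s_i^2$ old ones, so the set $\mathcal L'$ of new orderings has $P(\mathcal L')\ge y^2P(\mathcal L)/2$. The $m$ events on which one ordering is in $\mathcal L'$ and all others are in $\mathcal L$ are disjoint. Hence a point of type $(1,v-1)$ is peeled with probability at least $my^2r_i/2$.

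If $\sigma_v<T$ and $x_{\sigma_v}(1,v-1)>2K^{-11/10}$, this bound applies at every earlier step. By (3.6), the peeled mass of that type is then at least
$$
\frac{mK^{-11/5}\theta}{Ck_0}\asymp\frac{K^{-9/10}}{k_0}.
$$
Only $O(1/K)$ was there to be peeled, a contradiction. $\square$

PROOF OF THEOREM 3.1. We bound the peeled mass of type $(1,1)$. Let $S$ be a peeled set containing such a point, and let $\Gamma$ be its class 1 part. Three cases are controlled by their expected counts per step:

- $|\Gamma|=1$ contributes $\tilde O(q_i/K)$ plus a negligible amount, by Lemmas 3.2(i) and 3.4(i).
- $|\Gamma|\ge3$ contributes $\tilde O(m/K^3)$.
- $|\Gamma|=2$ with $\Gamma\ne S$ and $G(S\setminus\Gamma)>G(S)$ contributes $\tilde O(K^{-2})$, by Lemma 3.4(ii).

By Lemma 3.3, these cases remove expected mass $o(1/K)$ before $T$.

In the remaining case $\Gamma$ is a pair, of total weight $v$, say. Suppose $S\ne\Gamma$. Recall that $G_0(S)$ is an integer multiple of $1/W(S)$. If $G_0(S)>v$, deleting $\Gamma$ raises the gain, by (3.5). If $G_0(S)=v$, deleting $\Gamma$ raises it by (3.3)–(3.5). Both are excluded, so $G_0(S)\le v-1/W(S)$. Whether or not $S=\Gamma$, it follows that

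$$
G(S)\le v(1-2\pi_1+\|\pi\|^2)+O(K^{-40}).\tag{3.7}
$$

Take first $v=2$. If $w_*\ge2$, then (3.7) contradicts Lemma 3.2(i). If $w_*=1$, heavier points carry a fraction $o(1)$ of the weight. All but $o(K)$ common classes then satisfy $\sum_wwx_i(c,w)\le(f_1+\varepsilon)\kappa$, and these classes hold a fraction $1-o(1)$ of the points. By (2.1) and (3.2), each has $\pi_c\le\pi_1-1/(CK)$. Pairs of weight 1 classmates from these classes are available and beat (3.7). So this case is negligible.

Choose $w_0$ with $\sum_{w>w_0}f_w<\varepsilon f_1/2$; for subsampling take $w_0=1$. Let $3\le v\le w_0+1$. Before $\sigma_v$, single rare points of weight $v$ are available and beat (3.7). From $\sigma_v$ on, each point of type $(1,1)$ removed in this way takes a point of type $(1,v-1)$ with it. By Lemma 3.5, with probability $1-o(1)$ those have total mass $o(1/K)$.

If $v>w_0+1$, the partner has weight above $w_0$. Such partners have total mass at most $\varepsilon p_1f_1/2+o(1/K)$.

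Thus (3.2) holds at $T$ with probability $1-o(1)$. Together with Lemma 3.3, this gives $H_T\ge H_*$ with probability $1-o(1)$.

Given the tree, the probability that the path visits a node it can reach, times the mass of a point there, is $1/s_0$. Every point of $t_T$ has $H(z)\ge H_T$. Therefore
$$
\begin{aligned}E\,\frac1{s_0}\sum_{z:\,c_z=1}\big(1-e^{-H(z)/4}\big)&\ge E\big[x_T(1,1)(1-e^{-H_T/4})\big]\\&\ge(1-o(1))(1-\varepsilon)^2p_1f_1.\end{aligned}
$$
By Lemma 2.1, class 1 receives the vote with probability at most $\frac32p_1\{1-(1-\varepsilon)^2f_1+o(1)\}$. Now apply (2.1) and $p_1\le a/K$. $\square$

**4. Large nodes.** In the actual tree $d$ is fixed, so coordinates are examined repeatedly as the sample grows. We must rule out the possibility that large nodes use up the sample in small pieces before Theorem 3.1 can apply.

In this section there are $n$ points with i.i.d. uniform features and, independently, i.i.d. types with law $(p_cf_w)$. Both $K$ and $d$ are fixed and $n\to\infty$. An event is *overwhelming* if it fails with probability $O(1/n)$, where the constant may depend on $K$ and $d$.

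Attach in advance to each possible position of a node an ordered list of $m$ coordinates. Attach also independent tie-breaking priorities, indexed by place in the list and number of points sent left. Call all this randomness $\Theta$. Put

$$
\begin{gathered}\delta=K^{-110},\qquad g=K^{1/10},\qquad\beta=\exp(-K^{6/5}),\qquad n_1=\lceil\exp(K^{13/10})\rceil,\\ J=\lceil\beta^{-2}\rceil,\qquad k_1=4^{2J},\qquad M=(dk_1)^3,\qquad n_2=M^3.\end{gathered}
$$

Since $\log d\ge K^{3/2}/C$, each of $K$, $1/\beta$, $n_1$ and $\log n_2$ is at most $d^{1/100}$.

Call points of type $(1,1)$ *marked*, and let $\nu(t)$ count them in $t$. The *upper tree* $\mathcal T$ is obtained by stopping at any node where one of the following fails:

$$
|t|\ge n_1,\qquad W(t)\le3K\nu(t),\qquad\pi_1\le1/2.\tag{4.1}
$$

Let $L$ be the number of splits in $\mathcal T$. A split is *weak* if its gain is at most $g$.

A *skeleton* specifies a binary tree, a coordinate at each split and the number of points in each leaf. It partitions the points using their features alone. Union bounds over skeletons follow the partition-counting method of [10].

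LEMMA 4.1. *With overwhelming probability, either $L\le\delta n$ or at least half the splits of $\mathcal T$ are weak.*

PROOF. By the decomposition of sums of squares, the gains in $\mathcal T$ sum to at most $\sum_\ell Q_\ell$, where $\ell$ runs over its leaves and
$$
Q_\ell=\Big\|\sum_{z\in\ell}w_z(e_{c_z}-p)\Big\|^2\Big/W(\ell).
$$
For a fixed skeleton these variables are independent, and $P(Q_\ell>x)\le2e^{-x/C}$. For $x\le C|\ell|$ this follows from (III) and $W(\ell)\ge|\ell|$. For larger $x$ it follows from $Q_\ell\le2W(\ell)$.

Given $\Theta$, at most $(4m)^L\binom nL$ skeletons with $L$ splits can occur. For $L>\delta n$ this number is $e^{O(L\lambda)}$. With overwhelming probability, all of them satisfy $\sum Q_\ell\le CL\lambda<gL/2$. $\square$

Two further lemmas bound the number of weak splits. Both use the following fact. Let $\xi$ be binomial or hypergeometric with standard deviation $\sigma\ge\beta^{-2}$. Then

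$$
P(\xi\notin I)\ge\beta\quad\text{for every interval $I$ of length at most }C\sigma\sqrt{gK}.\tag{4.2}
$$

Indeed, $\xi$ is distributed as a sum of independent Bernoulli variables; see [16] for the hypergeometric case. The Berry–Esseen theorem bounds the probability below by $e^{-C'gK}-C'\beta^2$.

LEMMA 4.2. *With overwhelming probability, at most $\delta n/4$ weak splits occur at nodes with at least $n_2$ points.*

PROOF. Call a sequence of $k_1$ types *quiet* if, for some number $u$,
$$
\Big|\sum_{i\le k}w_i(I_{\{c_i=1\}}-u)\Big|^2\le g\sum_{i\le k}w_i\qquad\text{for all }k\le k_1.
$$
At a weak split of a node with more than $k_1$ points, the first $k_1$ points from either extremity of the splitting coordinate are quiet, by (1.1).

We first show that an i.i.d. sequence is quiet with probability at most $\delta/100$. For $J\le j<2J$, consider the blocks $(4^j,2\cdot4^j]$ and $(2\cdot4^j,4^{j+1}]$. By Chebyshev's inequality, outside probability $O(4^{-J})$ two things hold for every such $j$: the first $4^{j+1}$ terms weigh at most $8\cdot4^j$, and at least half the terms of the first block have weight 1. Condition on such weights.

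In a quiet sequence, the weighted proportions of class 1 in the two blocks differ by at most $12\sqrt g\,2^{-j}$. Apply (4.2) to the number of marked terms in the first block, given the classes of its heavier terms and of the second block. The proportions differ by more with probability at least $\beta$. These events are independent for different $j$, and $(1-\beta)^J\le e^{-1/\beta}$. This proves the claim.

Now consider the splits at nodes with at least $n_2$ points. At most $n/M$ are *thick*, meaning that both children have at least $M$ points. The others each remove fewer than $M$ points, and they form at most $2n/M$ chains. Cut each chain into *runs* that remove between $M$ and $2M$ points, except that the last run may remove fewer. There are at most $3n/M$ runs.

For a run starting at $t$, list the points of $t$ from each of the $2d$ faces. The *slab* of a face is its list up to the last point removed by a split at that face. Each slab has at most $2M$ points, and the run removes exactly the union of its slabs. A *corner* is a point in two or more slabs. A *window* is a string of $k_1$ consecutive points in a slab.

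A weak split in the run is identified by its face and by the first point it removes. Suppose that point begins a window without corners. The points of the window can be removed only from that face, so they are all still present, and the window is quiet. Hence the number of weak splits is at most

$$
\frac nM+2dk_1\Big(\frac{3n}M+\#\text{corners}\Big)+\#\{\text{quiet windows without corners}\}.\tag{4.3}
$$

A *plan* records the arrangement of thick splits and runs, the coordinates of the thick splits, the slab lengths, the numbers removed by the runs and the sizes of the terminal nodes. There are at most $\exp(Cdn\log M/M)$ plans. Carry out a fixed plan, abandoning it if a recorded number is not met. This uses only the features.

Given the features, there are at most $n$ windows without corners, and a point belongs to at most $k_1$ of them. By (I), more than $\delta n/50$ are quiet with probability at most $2\exp(-\delta^2n/(Ck_1^2))$.

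At the start of a run, given the earlier outcomes of the plan, the $d$ orderings of the node are independent and uniform. This is because permuting one coordinate among its points changes no earlier outcome. Reveal the $4dM$ extreme positions one at a time. Each repeats a point already seen with conditional probability at most $8dM/n_2$. The number $\eta$ of corners in the run therefore has conditional expectation $Ee^\eta\le2$. Hence there are more than $\delta n/(100dk_1)$ corners in all with probability at most $2^{3n/M}\exp(-\delta n/(100dk_1))$.

Since $M=(dk_1)^3$, both bounds remain exponentially small after summing over plans. Substitution in (4.3) completes the proof. $\square$

LEMMA 4.3. *Condition on the types, and suppose there are more than $16n_2$ marked points. The expected number of weak splits of $\mathcal T$ at nodes with fewer than $n_2$ points is at most $\delta^2n$.*

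PROOF. Follow a random path down the full tree, choosing children with probabilities proportional to their sizes by means of auxiliary uniform variables. A node $t$ is visited with probability $|t|/n$. We must bound by $\delta^2$ the expected sum of $1/|t|$ over the weak splits in question on the path.

Let $\rho$ be a power of 2 between $n_1/(3K)$ and $2n_2$. A *$\rho$-node* is a nonterminal node of $\mathcal T$ on the path with $\rho/2<\nu(t)\le\rho$. Every node in question is a $\rho$-node for some $\rho$. By (4.1), a $\rho$-node has at most $3K\rho$ points, so there are at most $3K\rho$ of them.

Let $u_0$ be the last node on the path with more than $8\rho$ marked points. Let $j_0$ be its splitting coordinate and $u_1$ the next node. In each coordinate $j$, divide the marked points of $u_0$ into a lower quarter, a middle half and an upper quarter, rounding the quarters down. Call $j\ne j_0$ *balanced* at a $\rho$-node $t$ if each part contains at least $\nu(t)/10$ points of $t$. Let $j(t)$ be the first coordinate on the list at $t$.

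The argument rests on a symmetry. Permuting the $j$th coordinates among the marked points of $u_0$ changes no sequence of types at $u_0$ or above. It therefore leaves $u_0$ and $j_0$ unchanged, and also $u_1$ if $j\ne j_0$. In particular, given $u_0$, $j_0$ and $u_1$, the rankings of these points in the coordinates $j\ne j_0$ are independent and uniform.

*Unbalanced coordinates.* Fix one of the three parts. Let $\chi_j$ be its indicator in coordinate $j$, minus its mean, viewed as a vector on the marked points of $u_1$. Then $\|\chi_j\|^2\le8\rho$, and $E\langle\chi_j,\chi_{j'}\rangle^2\le9\rho$ for $j\ne j'$.

If $h$ coordinates have too few points of a $\rho$-node $t$ in this part, Cauchy–Schwarz gives
$$
h^2\nu(t)/100\le\sum_{j,j'\ne j_0}|\langle\chi_j,\chi_{j'}\rangle|.
$$
The right side does not depend on $t$ and has mean at most $8d\rho+3d^2\sqrt\rho$. Also, $j(t)$ is uniform given the data and the path to $t$. So the expected number of $\rho$-nodes at which $j(t)$ is not balanced is at most

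$$
CK\rho\,(d^{-1/2}+\rho^{-1/4}).\tag{4.4}
$$

*Balanced coordinates.* Let $A_j$ be the event that some $\rho$-node $t$ has a weak split, with $j(t)=j$ balanced. Let $B_j$ be the event that some node on the path below $u_0$ is split on $j$, with at least $\rho/20$ marked points in each child. Since $\nu(u_1)\le8\rho$, at most 160 of the $B_j$ occur. We claim that

$$
P(B_j)\ge\beta P(A_j).\tag{4.5}
$$

Permute the $j$th coordinates of the middle half uniformly at random, keeping $\Theta$ and the auxiliary variables. By the symmetry, this preserves the joint law of the data, $\Theta$ and those variables. Suppose $A_j$ held beforehand, and let $t$ be its first witness.

The middle half has more than $4\rho$ points, of which between $\rho/20$ and $\rho$ belong to $t$. Let $\xi$ count those points of $t$ that receive a value below the median of the middle values. It is hypergeometric with variance at least $\rho/C$. For the split of $t$ at that median, the class 1 coordinate of $D$ is a constant plus $(1-\pi_1)\xi$. By (1.1) and (4.1), a gain of at most $g$ confines $\xi$ to an interval of length $4\sqrt{gK\rho}$. By (4.2), the gain exceeds $g$ with probability at least $\beta$. Suppose that it does.

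Call a split on $j$ *inner* if it sends left every point below the range of the middle values and sends right every point above that range. At the nodes from $u_1$ to $t$, the permutation alters only inner splits. The splits originally chosen there before $t$ were not inner, since they kept $t$ together.

After the permutation, either an inner split is chosen on the way to $t$, or the path reaches $t$. In the second case an inner split wins at $t$, because all others have gain at most $g$. In both cases the split separates the points of $t$ in the lower and upper quarters. So $B_j$ occurs, which proves (4.5).

Let $Z_j$ count the $\rho$-nodes with $j(t)=j$. The first coordinates along the path are independent and uniform, so $E\sum_jZ_j(Z_j-1)\le(3K\rho)^2/d$. For any integer $b\ge1$,
$$
\sum_jZ_jI_{A_j}\le b\sum_jI_{A_j}+\frac1b\sum_jZ_j(Z_j-1).
$$
Take $b=\lceil K\rho/\sqrt d\rceil$. By (4.5), the mean of the left side is at most $C\beta^{-1}(1+K\rho/\sqrt d)$. Add (4.4), divide by $\rho/2$ and sum over $\rho$. The result is at most
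$$
C\Big(\frac K{\beta n_1}+\frac{K\log n_2}{\beta\sqrt d}+\frac{K^2}{n_1^{1/4}}\Big)\le\delta^2.\qquad\square
$$

**5. Application to random forests.** Return to the resampled learning sample, and let $n$ be its number of points. In this section $o(1)$ refers to $N\to\infty$.

Under subsampling, the model of Section 4 is exact. For the bootstrap, give the $N$ cases independent Poisson weights of mean 1. The model is then exact given $n$, and $n\ge N/2$ outside an exponentially small event. Conditioning on total weight $N$ produces the bootstrap and multiplies probabilities by $O(\sqrt N)$. Overwhelming events therefore have probability $1-o(1)$ under both schemes. Lemma 4.3 applies directly, since it is conditional on the types. Lemmas 4.1–4.3 and Markov's inequality give

$$
P(L>\delta n)\le4\delta+o(1).\tag{5.1}
$$

For a test case $\mathbf x$ in a leaf $\ell$ of $\mathcal T$, let $U_1$ and $U_2$ be the probabilities that the tree grown from $\ell$ votes at $\mathbf x$ for class 1 and for a rare class, respectively. These probabilities are over the part of $\Theta$ at and below $\ell$, with all features held fixed. Call $\mathbf x$ *well placed* if $U_1\le0.95/K$ and $U_2\le3\theta$.

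LEMMA 5.1. *$\limsup_{N\to\infty}P(\mathbf X\text{ is not well placed})\le K^{-3}$.*

PROOF. Send $n$ independent test cases down the tree. The probability in question is the expected fraction of them that are not well placed. By (5.1) we may assume $L\le\delta n$. The partition that $\mathcal T$ induces on all $2n$ cases is given by a skeleton.

*Most test cases fall in typical leaves.* Regard "test" as one more type, and let $p^*$ give it probability $\frac12$ and give $(c,w)$ probability $p_cf_w/2$. In the model of Section 4, the $2n$ types in random order are i.i.d. from $p^*$, conditioned on an event of probability at least $1/(2\sqrt n)$. Exponentially small bounds survive this conditioning.

For a fixed skeleton and i.i.d. types, sum over the leaves the $\ell^1$ distance between the vector of type counts and its mean. By Cauchy–Schwarz, this sum has mean at most $CK\sqrt\delta\,n$. By (I), it exceeds $K^{-8}n$ with probability at most $2\exp(-K^{-16}n/C)$. Given $\Theta$, there are only $e^{O(\delta\lambda n)}$ skeletons to consider. So, with overwhelming probability, the leaves whose frequencies are farther than $K^{-3}/10$ from $p^*$ contain $O(K^{-5}n)$ cases.

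In each remaining leaf, points make up at least a third of the cases. Those leaves with fewer than $K^{100}$ points contain at most $3K^{100}(\delta n+1)$ cases. Those whose average of $e^{100w}$ exceeds $K^5$ contain $O(K^{-5}n)$ cases, because $\sum_ze^{100w_z}\le Cn$ with overwhelming probability, by Chebyshev's inequality.

The points of every other leaf form a typical set. Such a set satisfies the last two conditions in (4.1), by (2.1). The leaf therefore has fewer than $n_1$ points and at most $3n_1$ cases.

*Most typical leaves behave as if reshuffled.* Fix a skeleton, now allowing any coordinates. Condition on the types and on the assignment of cases to leaves. For each split, condition also on the identity and value of its *pivot*, the largest entry of the splitting coordinate in the left child.

As in the theory of statistically equivalent blocks [7], the conditioning only confines each remaining entry to an interval determined by its leaf and coordinate. These entries are thus independent and uniform on their intervals. Call a coordinate *pinned* in $\ell$ if one of its entries in $\ell$ is a pivot. At most $n/\sqrt d$ leaves have more than $\sqrt d$ pinned coordinates.

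Consider any other leaf with at most $3n_1$ cases whose points form a typical set of size below $n_1$. Growing its subtree requires at most $mn_1$ draws of coordinates. The probability of a repeated or pinned draw is at most
$$
(mn_1)^2/d+mn_1/\sqrt d\le K^{-2}.
$$
Without such a draw, averaging over the entries gives exactly the reshuffled tree and its test case. Hence, for each test case in the leaf, the conditional means of $U_1$ and $U_2$ are within $K^{-2}$ of the probabilities in Theorem 3.1.

Changing all entries of one coordinate in the leaf changes $U_1$ or $U_2$ by at most $mn_1/d$. By (I), the probability that either quantity deviates from its mean by more than $K^{-2}$, for some test case in the leaf, is at most $\exp(-d^{4/5})$. Different leaves are conditionally independent. The probability that this happens in more than $n/\sqrt d$ leaves is therefore at most $2^{2n}\exp(-nd^{3/10})$.

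There are at most $(Cd)^n$ skeletons, so with overwhelming probability it happens for none of them. The leaves set aside in this step contain at most $6n_1n/\sqrt d$ cases. In the leaves that remain, every test case is well placed. Altogether a fraction $O(K^{-5})$ has been set aside. $\square$

PROOF OF THEOREMS 1.1 AND 1.2. By Lemma 5.1 and Markov's inequality, the following holds with probability at least $1-1/K-o(1)$: given the learning sample and $\mathbf X$, the probability that $\mathbf X$ is not well placed is at most $K^{-2}$.

The randomness at and below the leaves of $\mathcal T$ is independent of the data and of $\mathcal T$. On this event, therefore,
$$
V_1(\mathbf X)\le\frac{0.95}K+\frac1{K^2},\qquad\sum_{c\text{ rare}}V_c(\mathbf X)\le3\theta+\frac1{K^2}.
$$
For large $K$, the $K$ common classes then share at least $0.99$ of the vote. One of them receives at least $0.99/K$, and so $d_N(\mathbf X)\ne1$. This is the first bound in (1.3). The second follows because $Y$ is independent of $d_N(\mathbf X)$ and every class other than 1 has probability at most $p_1/a$. $\square$

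PROOF OF COROLLARY 1.3. By Lemma 5.1, the fraction of the $B_N$ trees voting for class 1 has mean at most $0.95/K+K^{-3}+o(1)$. The fraction voting for rare classes has mean at most $4\theta+o(1)$. If class 1 wins, then either the second fraction exceeds $\sqrt\theta$ or the first is at least $(1-\sqrt\theta)/(K+1)$. For large $K$, Markov's inequality bounds the sum of these two probabilities by $0.96+o(1)$. $\square$
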